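\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{Global existence and blow-up for the integrable nonlocal nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats the Cauchy problem for the nonlocal nonlinear Schr\"odinger equation
\[
iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0
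\]
with data $q_0\in L^2(\R)$. We prove that the solution is global whenever $\|q_0\|_{L^1}\le1$, and that the constant $1$ is sharp for both signs of $\sigma$. For data of any size, and with no spectral assumptions, we show that blow-up is confined to a compact set in space. The solution has a canonical continuation beyond it, which defines a conservative real-analytic flow on open dense subsets of $L^2$. For generic data there are finitely many blow-up points at any time, and the profile is universal: a simple pole reaches the real axis, while the remainder stays bounded in $L^2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the initial value problem
\begin{subequations}\label{nnls}
\begin{align}
&iq_t(x,t)+q_{xx}(x,t)+2\sigma q^2(x,t)\bar q(-x,t)=0,\qquad \sigma=\pm1,\quad x,t\in\R,\label{nnls-a}\\
&q(x,0)=q_0(x),
\end{align}
\end{subequations}
for the nonlocal nonlinear Schr\"odinger (NNLS) equation, where $q_0$ is an arbitrary function in $L^2(\R)$.

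Ablowitz and Musslimani \cite{AMP,AMN} found \eqref{nnls-a} as a PT symmetric reduction of the AKNS system \cite{AKNS} and developed its inverse scattering transform. Locally in time it behaves like the cubic NLS equation. However, its conserved quantities, starting with $\int q(x)\bar q(-x)\,dx$, have no sign, and its solitons can develop poles. Genoud \cite{G} used these solitons to obtain blow-up from data that are arbitrarily small in $H^s$. Accordingly, Rybalko and Shepelsky \cite{RS19} derived the long-time asymptotics under the assumption that the solution exists; see \cite{CF,LYF} for later asymptotic results. This leaves two basic questions: for which data is the solution global, and what happens to it otherwise?

The natural norm for the first question is the scale invariant $L^1$ norm. The spectral hypotheses of \cite{RS19} are verified there for $\|q_0\|_{L^1}<0.817$, and are shown to fail, when $\sigma=1$, for box-shaped data of norm greater than $1$. Global existence for small $L^1$ norm was proved in weighted Sobolev spaces by Zhao and Fan \cite{ZF}, who work with the bound $1/6$, by Rybalko and Shepelsky \cite{RS22}, and, with weaker weights, by Takaoka \cite{Ta}. Chen, Lu and Wang \cite{CLW} obtained global solutions in supercritical spaces for data whose Fourier transform is supported in a half-line. On the second question, the closest work is \cite{RS22}, where solutions are continued beyond blow-up for $H^{1,1}$ data near a multisoliton.

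We prove the following.
\begin{enumerate}[(i)]
\item If $q_0\in L^2$ and $\|q_0\|_{L^1}\le1$, then the solution is global. For either sign of $\sigma$, there are data in $C_c^\infty$ with $L^1$ norm arbitrarily close to $1$ that blow up (Theorem \ref{th2}).
\item For every $q_0\in L^2$, the solution extends to the complement of a closed nowhere dense subset of the $(x,t)$ plane, which is compact in each strip $|t|\le t_0$. For each $t$, the time-$t$ map is a real-analytic diffeomorphism between open dense subsets of $L^2$. These maps obey the group law and the conservation laws (Theorems \ref{th1} and \ref{th3}).
\item For generic $q_0\in L^2$, the blow-up times form a null set, and at each of them there are finitely many blow-up points. Near each such point, $q$ is a simple pole plus a function that stays bounded in $L^2$ (Theorem \ref{th3}).
\end{enumerate}

The usual reflection coefficients are not available for $L^2$ data. We therefore use a Riemann--Hilbert (RH) problem that involves the Jost solutions only far from the real axis, and whose unknown is the entire fundamental solution of the Lax pair. This fundamental solution plays a similar role in the work of Bilman and Miller \cite{BM} and in the evolution of Weyl functions \cite{Sa}. We cut off the potential in space, an idea that goes back to Zhou \cite{Z1}, and evolve the small tails by the $L^2$ theory of the PDE. What remains is a factorization problem on a circle, as in the theory of Segal and Wilson \cite{SW}. Related constructions are those of Kotani and his coauthors \cite{K,KWXZ} for nondecaying solutions of the KdV and local NLS equations, and that of Domrin \cite{Do}, who proved that local holomorphic solutions are meromorphic in $x$. The proof of global existence follows the scheme of Zhou's vanishing lemma \cite{Z2}. The symmetry needed in that lemma is absent here, and we replace it by a sharp inequality for the scattering problem (Lemma \ref{pos}).

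Section 2 sets up the RH problem, and Section 3 analyzes it for arbitrary data. Section 4 determines the threshold for global existence, with the help of a model problem solved in Appendix A. Section 5 describes the singularities.

\section{Jost solutions and the Riemann--Hilbert problem}

Equation \eqref{nnls-a} is the reduction $r(x,t)=-\sigma\bar q(-x,t)$ of the system
\begin{equation}\label{sys}
iq_t+q_{xx}-2q^2r=0,\qquad -ir_t+r_{xx}-2r^2q=0,
\end{equation}
whose Lax pair is
\begin{equation}\label{lax}
\begin{gathered}
\Phi_x+ik\sigma_3\Phi=U\Phi,\qquad \Phi_t+2ik^2\sigma_3\Phi=V\Phi,\\
U=\begin{pmatrix}0&q\\ r&0\end{pmatrix},\qquad V=2kU+i\sigma_3(U_x-U^2).
\end{gathered}
\end{equation}
We regard $u=(q,r)$ as an element of $\cH=L^2(\R)\times L^2(\R)$, with norm $\|\cdot\|$. The data of \eqref{nnls} form the real subspace $\cH_\sigma=\{u: r(x)=-\sigma\bar q(-x)\}$.

The $L^2$ local theory of the cubic NLS equation \cite{Ts,Ca} rests on the Strichartz estimates and applies to \eqref{sys} without change. It gives an absolute constant $c_*>0$ with the following property. If $t_0\|u_0\|^4<c_*$, then \eqref{sys} has a unique solution with $u(0)=u_0$ in $C_tL^2_x\cap L^4_tL^\infty_x$ on $[-t_0,t_0]$. This solution depends holomorphically on $u_0$, satisfies $\|u(t)\|\le2\|u_0\|$, and stays in $H^s$ ($s\ge0$) or in the Schwartz class if it starts there. We call solutions that lie in $C_tL^2_x\cap L^4_tL^\infty_x$ on compact time intervals \emph{strong}.

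Throughout the paper,
\[
\eta=|\Im k|,\qquad \theta=kx+2k^2t,\qquad k_0=-\frac{x}{4t}.
\]
Limits as $\eta\to\infty$ are uniform in $\Re k$ and refer to both half-planes. We write $A^o$ for the off-diagonal part of a matrix $A$ and $A^{(j)}$ for its $j$-th column. The $L^2$ norm on a line $\Im k=\pm\eta$ is denoted by $\|\cdot\|_\eta$.

The Jost solutions are defined column by column through
\[
\Psi_j(x,k)=I+\int_{(-1)^j\infty}^xe^{ik(y-x)\sigma_3}U(y)\Psi_j(y,k)e^{-ik(y-x)\sigma_3}\,dy,\qquad j=1,2.
\]
We need only the columns that occur in
\[
M(x,k;u)=\begin{cases}\bigl(\Psi_1^{(1)}/a_1,\ \Psi_2^{(2)}\bigr),&\Im k>0,\\[2pt]
\bigl(\Psi_2^{(1)},\ \Psi_1^{(2)}/a_2\bigr),&\Im k<0,\end{cases}
\]
where $a_1(k)=\det(\Psi_1^{(1)},\Psi_2^{(2)})$ and $a_2(k)=\det(\Psi_2^{(1)},\Psi_1^{(2)})$.

\begin{lemma}\label{jost}
There are absolute constants $C_0$ and $C$ such that, for $u\in\cH$ and $\eta>C_0\|u\|^2$, the functions $M$ and $a_j$ are holomorphic in $(k,u)$, $\det M=1$, and
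\begin{align*}
&|M-I|\le C\|u\|\eta^{-1/2}, &&\|M-I\|_\eta\le C\|u\|,\\
&|a_j-1|\le C\|u\|^2\eta^{-1}\le\tfrac12, &&\|a_j-1\|_\eta\le C\|u\|^2\eta^{-1/2},
\end{align*}
\begin{equation}\label{Mo}
|M^o(x,k;u)|\le C\int e^{-2\eta|x-y|}|u(y)|\,dy .
\end{equation}
The matrix $M$ is the only bounded solution of $M_x=-ik[\sigma_3,M]+UM$ that tends to $I$ as $x\to+\infty$. As $x\to-\infty$ it tends to $a_1^{-\sigma_3}$ if $\Im k>0$ and to $a_2^{\sigma_3}$ if $\Im k<0$. Finally, as $k\to+i\infty$ along the imaginary axis, $ik[\sigma_3,M]\to U$ in $L^2$ and $2\eta(a_1-1)\to\int qr\,dx$.
\end{lemma}

\begin{proof}
Write $\Psi_1^{(1)}=(\psi_1,\psi_2)^T$. Then
\[
\psi_2(x)=\int_{-\infty}^xe^{2ik(x-y)}r(y)\psi_1(y)\,dy,\qquad \psi_1=1+\mathcal K\psi_1,
\]
where $(\mathcal K\psi)(x)=\iint_{z<y<x}q(y)e^{2ik(y-z)}r(z)\psi(z)\,dz\,dy$. By Young's inequality, the norm of $\mathcal K$ in $L^\infty_x$ and in $L^\infty_xL^2_k$ is at most $\|u\|^2/(2\eta)$. Also $\mathcal K1=\int_0^\infty h_x(s)e^{2iks}ds$ with $|h_x|\le\|u\|^2$, so Plancherel's theorem gives $\|\mathcal K1\|_\eta\le C\|u\|^2\eta^{-1/2}$. Hence $\psi_1-1$, and with it $a_1-1=\psi_1(+\infty)-1$, satisfies the bounds stated for $a_1-1$.

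Inserting these bounds in the formula for $\psi_2$ gives the remaining estimates, and shows that $\psi_2\to0$ as $x\to\pm\infty$. The other columns are treated in the same way. The limits as $k\to i\infty$ hold because $2\eta e^{-2\eta s}1_{s>0}$ is an approximate identity. Every solution of the differential equation has the form $Me^{-ikx\sigma_3}Ae^{ikx\sigma_3}$ with constant $A$, which gives uniqueness.
\end{proof}

Given $u_0\in\cH$, set $M_0(k)=M(0,k;u_0)$.

\medskip
\noindent\textbf{RH problem.} \emph{For $(x,t)\in\R^2$, find an entire $2\times2$ function $T(k)=T(x,t,k)$ of finite order such that}
\begin{equation}\label{rhp}
M(x,t,k):=T(x,t,k)M_0(k)e^{i\theta\sigma_3}\to I,\qquad\eta\to\infty .
\end{equation}

The function equal to $T$ in a wide horizontal strip and to $M$ outside it has the jump $M_0e^{i\theta\sigma_3}$ on the two boundary lines. We call $(x,t)$ \emph{regular} if the problem is solvable and \emph{singular} otherwise. The set of singular points is denoted by $\Sigma=\Sigma(u_0)$, and $\Sigma_t=\{x:(x,t)\in\Sigma\}$. A \emph{null vector} at $(x,t)$ is an entire row vector $f(k)$ of finite order such that
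\begin{equation}\label{null}
m(k):=f(k)M_0(k)e^{i\theta\sigma_3}\to0,\qquad\eta\to\infty .
\end{equation}

We shall often use the following consequence of the Phragm\'en--Lindel\"of principle for half-strips.
\begin{itemize}
\item[(PL)] A function that is holomorphic and of finite order for large $|k|$, and has a limit as $\eta\to\infty$, is holomorphic at $k=\infty$.
\end{itemize}
At a regular point, (PL) gives $\det T=1$. Applied to $fT^{-1}=mM^{-1}$, it then shows that every null vector is zero. In particular, $T$ is unique.

\begin{lemma}\label{local}
Let $t_0\|u_0\|^4<c_*$ and $\kappa>4C_0\|u_0\|^2$, and let $u(t)$ be the strong solution. Then all points with $|t|\le t_0$ are regular, $M(x,t,k)=M(x,k;u(t))$, and $a_1,a_2$ are independent of $t$. The function $T$ satisfies the first equation in \eqref{lax}, is continuous in $(x,t,u_0)$, and is holomorphic in $u_0$. For $0<|t|\le t_0$,
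\begin{equation}\label{Tb}
|T(x,t,k)|\le C(\kappa,t_0)\,e^{(\Re k-k_0)^2},\qquad \eta\le\kappa .
\end{equation}
\end{lemma}

\begin{proof}
For Schwartz solutions, the $a_j$ are conserved and $M(x,k;u(t))e^{-i\theta\sigma_3}$ solves both equations \eqref{lax}, see \cite{AKNS}. Therefore
\[
T=M(x,k;u(t))e^{-i\theta\sigma_3}M_0^{-1}
\]
is the solution of \eqref{lax} with $T(0,0,k)=I$. It is entire and of order at most $2$. On the lines $\eta=\kappa$, Lemma \ref{jost} gives $|T|\le Ce^{4t_0\kappa|\Re k-k_0|}$. The Phragm\'en--Lindel\"of principle, applied to $Te^{-(k-k_0)^2}$, yields \eqref{Tb}. In the same way, $|T|\le Ce^{C|k|^2}$ in the whole plane, uniformly for bounded $x$ and $|t|\le t_0$.

For $\eta\ge\kappa$, the formula for $T$ is continuous in $(x,t,u_0)$ and holomorphic in $u_0\in\cH$. The lemma now follows from the density of Schwartz data and Vitali's theorem.
\end{proof}

Let $\Phi(x,y,k)$ solve the first equation in \eqref{lax} for the potential $u_0$, with $\Phi(y,y,k)=I$. We record four symmetries. In the first three, $f$ is a null vector of $u_0$ at $(x,t)$, and the same rules apply to $T$.
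\begin{enumerate}
\item $f(k)\Phi(0,y,k)$ is a null vector of $u_0(\cdot+y)$ at $(x-y,t)$, with the same $m$. Indeed,
\begin{equation}\label{shift}
M(0,k;u_0(\cdot+y))=\Phi(y,0,k)M_0(k)e^{iky\sigma_3}.
\end{equation}
\item $f(k/s)$ is a null vector of $su_0(s\,\cdot)$ at $(x/s,t/s^2)$, for $s>0$.
\item $\overline{f(-\bar k)}$ is a null vector of $\bar u_0$ at $(x,-t)$.
\item Let $u_0\in\cH_\sigma$ and $\Lambda=\bigl(\begin{smallmatrix}0&\sigma\\1&0\end{smallmatrix}\bigr)$. Then $\Sigma$ is symmetric in $x$, and $T(x,t,k)=\Lambda\overline{T(-x,t,-\bar k)}\Lambda^{-1}$. Indeed, this involution exchanges $\Psi_1$ and $\Psi_2$, so it changes $M_0$ only by a diagonal right factor that tends to $I$ (cf.\ \cite[Lemma 1]{RS19}).
\end{enumerate}
By the third symmetry, it is enough to consider $t>0$ in all proofs.

\section{The solution for arbitrary initial data}

Fix $0<t_1<t_0$, $R_0>0$ and $X>0$. Put $\tilde u_0=u_01_{|x|>X}$ and
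\[
\cU=\{u_0\in\cH:\ \|u_0\|<R_0,\ \ t_0\|\tilde u_0\|^4<c_*\},\qquad\kappa=1+8C_0R_0^2 .
\]
The set $\cU$ is open, and every compact subset of $\cH$ lies in $\cU$ once $R_0$ and $X$ are large. In this section $u_0\in\cU$ and $t_1\le t\le t_0$, and constants may depend on $t_1,t_0,R_0,X$. A tilde marks the objects attached to $\tilde u_0$ by Lemma \ref{local}, such as $\tilde u(t)$, $\tilde T$ and $\tilde M=\tilde T\tilde M_0e^{i\theta\sigma_3}$. Lemma \ref{jost} applies to $u_0$ and to $\tilde u(t)$ for $\eta\ge\kappa/2$.

\subsection{Triangular jumps}

The part of $u_0$ in $[-X,X]$ is encoded in the entire matrices
\[
g_1(k)=\Phi(0,-X,k)e^{ikX\sigma_3},\qquad g_2(k)=\Phi(0,X,k)e^{-ikX\sigma_3},\qquad\det g_j=1 .
\]
These are the Jost solutions $\Psi_j(0,k)$ of the potential $u_01_{|x|\le X}$. Gronwall's inequality gives $|g_j|\le Ce^{2X\eta}$, and the Neumann series in $L^\infty_xL^2_k$ gives $\|g_j-I\|_{L^2(\R)}\le C$. By the Paley--Wiener theorem, $\|g_j-I\|_\eta\le Ce^{2X\eta}$.

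Since $u_0=\tilde u_0$ for $|x|>X$, each column of $\Psi_j(0,k)$ equals $g_j$ times the same column of $\tilde\Psi_j(0,k)$. Hence the matrices $B_j=\tilde M_0^{-1}g_j^{-1}M_0$ are triangular:
\begin{align*}
B_1&=\begin{pmatrix}d&b_1\\0&d^{-1}\end{pmatrix},& B_2&=\begin{pmatrix}1&0\\ b_2&1\end{pmatrix},& d&=\tilde a_1/a_1,&&\Im k\ge\kappa/2,\\
B_1&=\begin{pmatrix}d^{-1}&0\\ b_1&d\end{pmatrix},& B_2&=\begin{pmatrix}1&b_2\\0&1\end{pmatrix},& d&=\tilde a_2/a_2,&&\Im k\le-\kappa/2 .
\end{align*}
By Lemma \ref{jost},
\begin{align}
|d-1|&\le C\eta^{-1},& |b_j|&\le Ce^{2X\eta},\label{pt}\\
\|d-1\|_\eta&\le C\eta^{-1/2},& \|b_j\|_\eta&\le Ce^{2X\eta}.\label{l2}
\end{align}
The $L^2$ bounds and the mean value property show that $g_j-I$, and for $\eta\ge\kappa$ also $d-1$ and $b_j$, tend to zero as $|\Re k|\to\infty$, locally uniformly in $\Im k$.

We use one of two choices of a variable $\zeta$:
\begin{itemize}
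\item[(A)] $\zeta=k$, with $x$ in a bounded interval on which the constants may depend;
\item[(B)] $\zeta=k-k_0$, with $x\in\R$ arbitrary.
\end{itemize}
Let $\Gamma$ consist of the segment $\Re\zeta=0$, $\eta\le\kappa$, and the four rays $\eta=\kappa+|\Re\zeta|$. Its complement is the union of $\Omega_0=\{\eta>\kappa+|\Re\zeta|\}$, the left region $\Omega_1$ and the right region $\Omega_2$. Orient $\Gamma$ so that $\Omega_0$ is on the $+$ side of the rays and $\Omega_1$ is on the $+$ side of the segment.

Set $J_j=e^{-i\theta\sigma_3}B_je^{i\theta\sigma_3}$. Since $\Im\theta=4t\,\Im k\,(\Re k-k_0)$, the exponential that multiplies $b_j$ decays in $\Omega_j$. More precisely, for $k\in\overline{\Omega}_j$ with $\eta\ge\kappa$,
\begin{equation}\label{J}
|J_j^o|\le|b_j|\,e^{C\eta-8t_1\eta(\eta-\kappa)}\le Ce^{-\eta},\qquad |J_j-I|\le C\eta^{-1}.
\end{equation}
Define
\[
P=\tilde T\tilde M_0M_0^{-1}\ \text{ in }\Omega_0,\qquad P=\tilde Tg_j^{-1}\ \text{ in }\Omega_j,\quad j=1,2 .
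\]
For $\eta\ge\kappa$, the product $PM_0e^{i\theta\sigma_3}$ equals $\tilde M$ in $\Omega_0$ and $\tilde MJ_j$ in $\Omega_j$. It is therefore $I+O(\eta^{-1/2})$. So $P$ has the behavior required in \eqref{rhp}, but it jumps across $\Gamma$:
\[
I+w:=P_-P_+^{-1}=\begin{cases}\tilde MJ_j\tilde M^{-1}&\text{on the rays bounding }\Omega_j,\\ \tilde Tg_2^{-1}g_1\tilde T^{-1}&\text{on the segment.}\end{cases}
\]
On the rays,
\begin{equation}\label{w}
\begin{aligned}
|w|&\le C(|d-1|+|J_j^o|)\le C\eta^{-1},\\
|w^o|&\le C(\eta^{-1}|\tilde M^o|+|J_j^o|)\le C\eta^{-3/2}.
\end{aligned}
\end{equation}
On the segment, \eqref{Tb} gives
\begin{equation}\label{wseg}
|w|\le C|g_2^{-1}g_1-I| .
\end{equation}

\subsection{Removal of the jumps}\label{removal}

Let $\Gamma'$ be either $\Gamma$ or $\Gamma\cap\{|\zeta|>R\}$ with $R>\kappa$, and let $\mathcal C$ be the Cauchy operator on $\Gamma'$. Suppose that $\|w\|_{L^\infty(\Gamma')}$ is less than half the reciprocal of the norm of $\mathcal C_-$ in $L^2(\Gamma)$. By the small norm theory (see \cite{DZ03,Le}), the equation $\mu=I+\mathcal C_-(\mu w)$ then has a solution with $\|\mu-I\|_{L^2}\le C\|w\|_{L^2}$. The function $N=I+\mathcal C(\mu w)$ satisfies $N_+=N_-(I+w)$, $\det N=1$ and
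\begin{equation}\label{N}
|N(k)-I|\le C\|w\|_{L^2(\Gamma')}\dist(k,\Gamma')^{-1/2}.
\end{equation}
By \eqref{w}, the function $(\mu w)^o$ is integrable. Hence
\begin{equation}\label{N1}
\begin{gathered}
N_1:=\lim_{k\to i\infty}kN^o=-\frac1{2\pi i}\int_{\Gamma'}(\mu w)^o\,dk,\\
|N_1|\le C\bigl(\|w^o\|_{L^1(\Gamma')}+\|w\|^2_{L^2(\Gamma')}\bigr).
\end{gathered}
\end{equation}

The product $W=NP$ has no jump on $\Gamma'$, and $\det W=1$. Thus $W$ is holomorphic for $|\zeta|>R$. If $\Gamma'=\Gamma$, then $W$ is entire: by \eqref{N}, the integrals of $|W|$ over small circles around $\zeta=\pm i\kappa$ tend to zero, so these singularities are removable.

The mean of $\dist(\cdot,\Gamma)^{-1/2}$ over a disc of radius $s$ is at most $Cs^{-1/2}$. Averaging \eqref{N} over discs of radius $1$ shows that $W$ has finite order. Averaging over discs of radius $\eta/2$ shows that
\begin{equation}\label{W}
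\hat M:=WM_0e^{i\theta\sigma_3}=I+O(\eta^{-1/2}),\qquad\eta\to\infty,
\end{equation}
uniformly in the parameters.

\subsection{Reduction to an RH problem on a circle}\label{circle}

Take case (A). By \eqref{w}, the construction above works with $\Gamma'=\Gamma\cap\{|k|>R\}$ for one large $R$, independent of the parameters. By Lemma \ref{local} and \eqref{w}, both $w\in L^2\cap L^\infty$ and $w^o\in L^1$ are continuous in $(x,t,u_0)$ and holomorphic in $u_0$. The same is then true of $N_1$, and of $W$ on compact subsets of $\{|k|>R\}$.

Let $H^2_-$ be the Hardy space of row vectors on the circle $|k|=2R$ that are holomorphic outside it and vanish at infinity. Let $\Pi_-$ be the orthogonal projection onto $H^2_-$. Consider the Toeplitz operator
\[
\cA h=\Pi_-(hW),\qquad h\in H^2_- .
\]
Its symbol is continuous and has determinant $1$, so $\cA$ is Fredholm of index zero \cite{BS}.

\begin{lemma}\label{fred}
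The null vectors are exactly the functions $f=hW$ with $h\in\ker\cA$. The point $(x,t)$ is regular if and only if $\cA$ is invertible. In that case $T=FW$, where the rows of $F-I=F_1/k+\cdots$ solve $\cA(F-I)=-\Pi_-W$.
\end{lemma}

\begin{proof}
If $\cA h=0$, then $hW$ extends holomorphically into the disc, and it is a null vector by \eqref{W}. Conversely, if $f$ is a null vector, then $h=fW^{-1}=m\hat M^{-1}$ tends to zero as $\eta\to\infty$. By (PL), $h\in H^2_-$, and clearly $\cA h=0$. At a regular point there are no nonzero null vectors, so $\cA$ is injective and hence invertible. If $\cA(F-I)=-\Pi_-W$ is solvable, then $FW$ is entire and solves \eqref{rhp}.
\end{proof}

We shall use three standard facts about a continuous family of Fredholm operators. First, if the index is zero, then non-invertibility is locally equivalent to the vanishing of a scalar \emph{local determinant}. This function is continuous, and is holomorphic in those parameters in which the family is. Second, normalized kernel elements along a convergent sequence of parameters have a convergent subsequence. Third, the kernels vary continuously on the open set where their dimension is minimal.

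Near a regular point we \emph{define} $u(x,t)$ by
\begin{equation}\label{rec}
U(x,t):=\lim_{k\to i\infty}ik[\sigma_3,M(x,t,k)]=\tilde U(x,t)+i[\sigma_3,F_1+N_1].
\end{equation}
The limit exists in $L^2_{\rm loc}$ with respect to $x$, because $M=FN\tilde M$ on the imaginary axis. Its left side does not depend on $X$, $R_0$ or $R$. Its right side shows that $u-\tilde u$ is continuous in $(x,t,u_0)$ and holomorphic in $u_0$.

Now replace $u_0$ by $\lambda u_0$, with $\lambda$ in an arbitrarily large disc, and enlarge $\cU$ accordingly. By Lemma \ref{local}, $\cA$ is invertible for small $\lambda$. By the analytic Fredholm theorem, a given point $(x,t)$ is singular only for a discrete set of $\lambda\in\C$, and $T$ and $u-\tilde u$ are meromorphic in $\lambda$.

\begin{lemma}\label{eqs}
Near every regular point, $u$ solves \eqref{sys} and $T$ solves \eqref{lax} in the sense of distributions, with $U_xT$ understood as $(UT)_x-UT_x$.
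\end{lemma}

\begin{proof}
First let $u_0\in C_c^\infty$, and take $X$ so large that $\tilde u_0=0$. Then $w=J_j-I$ on $\Gamma'$ is analytic in $(x,t,\lambda)$. Hence all $(x,t)$ derivatives of $u$ and $T$ at a given point are meromorphic in $\lambda$. The equations hold for small $\lambda$ by Lemma \ref{local}, so they hold for all $\lambda$ for which the point is regular.

For general $u_0$, approximate by $C_c^\infty$ data within a fixed $\cU$. Near the given point, $T$ and $u-\tilde u$ converge uniformly, while $\tilde u$ converges in $C_tL^2_x\cap L^4_tL^\infty_x$. The equations pass to the limit.
\end{proof}

\subsection{The region of large $|x|$}\label{large}

Take case (B). As $|x|\to\infty$ we have $|k_0|\to\infty$. By \eqref{w}, \eqref{wseg} and the decay noted after \eqref{l2}, it follows that $\|w\|_{L^\infty(\Gamma)}\to0$, uniformly for $t_1\le t\le t_0$. Moreover, $w$ is bounded and holomorphic on $\cU$ uniformly in $(x,t,\zeta)$, so it is locally Lipschitz in $u_0$ uniformly in these variables.

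Consequently, there are $X_1$ and a neighborhood of $u_0$ in which Section \ref{removal} applies with $\Gamma'=\Gamma$ whenever $|x|\ge X_1$. All such points are regular, with
\[
T=NP,\qquad U=\tilde U+i[\sigma_3,N_1].
\]

Fix $\zeta$ and regard $w$ as a function of $x=-4tk_0$. On the rays, \eqref{Mo}, \eqref{l2}, \eqref{J} and \eqref{w} give
\[
\|w^o\|_{L^2_x}\le C\eta^{-2},\qquad \bigl\||w|^2\bigr\|_{L^2_x}\le C\eta^{-1}\|w\|_{L^2_x}\le C\eta^{-3/2}.
\]
On the segment both norms are bounded, by \eqref{wseg}. Thus \eqref{N1} and Minkowski's inequality yield
\begin{equation}\label{tail}
\|u(t)-\tilde u(t)\|_{L^2(|x|\ge X_1)}\le C .
\end{equation}
For fixed $u_0$ and $\zeta$, the same norms of $w^o$ and $|w|^2$ over $|x|\ge Y$ tend to zero as $Y\to\infty$, uniformly in $t$. Dominated convergence in $\zeta$ gives
\begin{equation}\label{tight}
\sup_{t_1\le t\le t_0}\|u(t)\|_{L^2(|x|\ge Y)}\to0,\qquad Y\to\infty .
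\end{equation}

Finally, fix $k$ with $\eta>\kappa$. As $x\to(-1)^j\infty$, the point $k$ lies in $\Omega_j$ and $\dist(k,\Gamma)\to\infty$. So $M=N\tilde MJ_j$ with $N\to I$ and $J_j^o\to0$. By Lemma \ref{jost} and the form of $B_j$,
\begin{equation}\label{lim}
M(+\infty,t,k)=I,\qquad M(-\infty,t,k)=\begin{cases}a_1^{-\sigma_3},&\Im k>0,\\ a_2^{\sigma_3},&\Im k<0,\end{cases}
\end{equation}
where $a_1,a_2$ are those of $u_0$. These facts lead to the following theorem.

\begin{theorem}\label{th1}
Let $u_0\in\cH$ be arbitrary, and let $u$ be defined by \eqref{rec}.
\begin{enumerate}[(i)]
\item The set $\Sigma\cap\{|t|\le t_0\}$ is compact for every $t_0$, and $u$ solves \eqref{sys} in $\R^2\setminus\Sigma$. If $u_0\in\cH_\sigma$, then $r(x,t)=-\sigma\bar q(-x,t)$ there.
\item The set $\mathcal I=\{t:\Sigma_t=\emptyset\}$ is open and contains $0$. On each of its components $u$ is a strong solution, and $\|u(t)\|^4\ge c_*/|t-t_*|$ for every finite endpoint $t_*$ of the component. The quantities $\int qr\,dx$ and $a_j(k)$ (for large $\eta$) are the same for all $t\in\mathcal I$.
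\item As $t$ tends to such an endpoint $t_*$, $u(t)$ converges in $L^2(\R\setminus O)$ for every open $O\supset\Sigma_{t_*}$. It is unbounded in $L^2(O)$ for every open $O$ that meets $\Sigma_{t_*}$.
\item Let $\cD_t=\{u_0:\Sigma_t(u_0)=\emptyset\}$. The set $\{(t,u_0):u_0\in\cD_t\}$ is open. The map $S_t:u_0\mapsto u(t)$ is biholomorphic from $\cD_t$ onto $\cD_{-t}$, and $S_{t+s}=S_sS_t$ wherever the right side is defined.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{local} covers small $|t|$, and Section \ref{large} covers large $|x|$, both locally uniformly in $u_0$. Together with Lemmas \ref{fred} and \ref{eqs} and symmetry 4, this proves (i) and the openness statements.

Let $t\in\mathcal I$. Then $u(t)\in\cH$ by \eqref{tail}. By Lemma \ref{eqs}, \eqref{lim} and the uniqueness in Lemma \ref{jost}, we have $M(x,t,k)=M(x,k;u(t))$ for large $\eta$. It also follows that $u(t)$ has the same $a_j$ as $u_0$, and hence the same $\int qr\,dx$.

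In particular, $M(0,k;u(t))=T(0,t,k)M_0e^{2ik^2t\sigma_3}$. Thus $T'$ solves the RH problem for $u(t)$ at $(x,s)$ if and only if $T'\,T(0,t,k)$ solves it for $u_0$ at $(x,t+s)$, and the two matrices $M$ coincide. This is the group law. Lemma \ref{local}, applied to $u(t)$, now shows that the interval $|s-t|<c_*\|u(t)\|^{-4}$ lies in $\mathcal I$ and that $u$ is a strong solution on it. This proves (ii).

The map $S_t$ is holomorphic into $L^2_{\rm loc}$ by \eqref{rec}, and it is locally bounded in $\cH$ by \eqref{tail}. So it is holomorphic into $\cH$, and by the group law its inverse is $S_{-t}$. This proves (iv).

The convergence in (iii) follows from \eqref{rec} and \eqref{tight}. Suppose that $u(t)$ stays bounded in $L^2$ near some $x_*\in\Sigma_{t_*}$. Let $|k|=2R$. Take a smooth $\varphi\ge0$ of integral $1$, supported so close to $x_*$ that the $x$-equation gives $|T(x,t)-T(x_*,t)|\le\frac12|T(x_*,t)|$ on its support. Then $A(t)=\int\varphi T\,dx$ satisfies $|A|\ge\frac12|T(x_*,t)|$, and the $t$-equation reads
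\[
A'=\int\Bigl[\varphi\,(2kU-2ik^2\sigma_3-i\sigma_3U^2)T-i\sigma_3U(\varphi T)_x\Bigr]dx .
\]
Hence $|A'|\le C|A|$, and $T(x_*,t,k)$ stays bounded on the circle as $t\to t_*$. A weak limit of $F=TW^{-1}$ solves $\cA(F-I)=-\Pi_-W$ at $(x_*,t_*)$. So this point is regular, which is a contradiction.
\end{proof}

\begin{rem}
The continuation is canonical. For every $t$ and almost every $x$, the value $u(x,t)$ for the datum $\lambda u_0$ is a meromorphic function of $\lambda\in\C$. For small $\lambda$ it is the value of the strong solution. Thus $u$ is the only continuation that depends meromorphically on the amplitude of the datum.
\end{rem}

\section{The threshold for global existence}

\subsection{A vanishing lemma}

In the next two lemmas $u_0$ is supported in $[-X,X]$, so that $\tilde u_0=0$ and $g_j=\Psi_j(0,k)$. For real $k$ and a row vector $f$, put
\[
Q(f,k)=\Re\bigl[(fg_1(k))(fg_2(k))^*\bigr],\qquad \ell=\tfrac12\bigl(\|q_0\|_{L^1}+\|r_0\|_{L^1}\bigr).
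\]

\begin{lemma}\label{pos}
We have $Q(f,k)\ge(1-\ell)Y^2$ for a number $Y$ with $|f|\le Y\le\sqrt2\,e^{2\ell}|f|$.
\end{lemma}

\begin{proof}
The row vector $y(x)=f\Phi(0,x,k)e^{-ikx\sigma_3}$ satisfies $y(0)=f$, $y(-\infty)=fg_1$ and $y(+\infty)=fg_2$. It solves $y'=-ye^{ikx\sigma_3}Ue^{-ikx\sigma_3}$, so $|y_1'|=|r_0||y_2|$ and $|y_2'|=|q_0||y_1|$. Let $Y_j=\max|y_j|=|y_j(x_j)|$. In the identity
\begin{multline*}
y_j(-\infty)\overline{y_j(+\infty)}-Y_j^2\\
=\bigl(y_j(-\infty)-y_j(x_j)\bigr)\overline{y_j(+\infty)}+y_j(x_j)\overline{\bigl(y_j(+\infty)-y_j(x_j)\bigr)}
\end{multline*}
the right side has modulus at most $Y_j\int|y_j'|\,dx$. Summing over $j$ gives
\[
Q\ge Y_1^2+Y_2^2-2\ell Y_1Y_2\ge(1-\ell)(Y_1^2+Y_2^2).
\]
Set $Y^2=Y_1^2+Y_2^2$. Then $Y\ge|y(0)|=|f|$, and the upper bound is Gronwall's inequality.
\end{proof}

\begin{lemma}\label{orth}
If $f$ is a null vector at a point with $t>0$, then $\int_\R Q(f(k),k)\,dk=0$.
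\end{lemma}

\begin{proof}
Consider the entire row vectors of finite order
\[
\phi=\bigl(fg_1^{(1)}e^{i\theta},\,fg_2^{(2)}e^{-i\theta}\bigr),\qquad \psi=\bigl(fg_2^{(1)}e^{i\theta},\,fg_1^{(2)}e^{-i\theta}\bigr).
\]
For real $k$ we have $\Re\phi\psi^*=Q$. For large real $k$, Lemma \ref{fred} gives $f=hNe^{-i\theta\sigma_3}g_j^{-1}=O(1/k)$. So $k\phi$ and $k\psi$ are bounded on $\R$.

For large $\Im k$, we have $\phi=(a_1m^{(1)},m^{(2)})$ with $m=h\hat M=O(1/k)$. By the Phragm\'en--Lindel\"of principle, $k\phi$ is bounded in the whole upper half-plane. Likewise, $k\psi$ is bounded in the lower half-plane. Hence $\phi(k)\psi(\bar k)^*$ is holomorphic and $O(k^{-2})$ for $\Im k\ge0$, and its integral over $\R$ vanishes.
\end{proof}

For compactly supported data with $\ell<1$, these two lemmas exclude nonzero null vectors. The general case, including $\ell=1$, follows by a limiting argument.

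\begin{prop}\label{glob}
If $u_0\in\cH$ and $\|q_0\|_{L^1}+\|r_0\|_{L^1}\le2$, then $\Sigma(u_0)=\emptyset$.
\end{prop}

\begin{proof}
Suppose that $(x,t)$ is singular, with $t>0$. Let $v_n=u_01_{[-n,n]}$, and choose one $\cU$ that contains all $\lambda v_n$ and $\lambda u_0$ with $|\lambda|\le2$. The local determinant for $\lambda u_0$ has an isolated zero at $\lambda=1$. By Hurwitz's theorem, $(x,t)$ is singular for $\lambda_nv_n$ with some $\lambda_n\to1$. Along a subsequence, suitably normalized null vectors $f_n$ of $\lambda_nv_n$ converge locally uniformly to a null vector $f\not\equiv0$ of $u_0$.

Let $Q_n$ be the form $Q$ of the compactly supported potential $\lambda_nv_n$. These potentials converge in $L^1$, and $\Psi_j(0,k)$ depends on the potential continuously in $L^1$, uniformly in $k\in\R$. By the Riemann--Lebesgue lemma, their Jost solutions $\Psi_j(0,k)$ tend to $I$ as $k\to\pm\infty$, uniformly in $n$. So there is $L$, independent of $n$, with $Q_n(f_n,k)\ge\frac12|f_n|^2$ for $|k|\ge L$. For all real $k$, Lemma \ref{pos} gives $Q_n(f_n,k)\ge-C|\lambda_n-1||f_n|^2$. By Lemma \ref{orth},
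\[
\int_{|k|\ge L}|f_n|^2dk\le2C|\lambda_n-1|\int_{|k|\le L}|f_n|^2dk\to0 .
\]
Thus the entire function $f$ vanishes on a half-line, which is a contradiction.
\end{proof}

\subsection{Narrow box initial values}

Let $\varphi\in L^2$ be nonnegative and supported in $[0,1]$, with $\int\varphi=1$. It may be a box or a smooth bump. Consider
\begin{equation}\label{box}
q_0(x)=\frac H\varepsilon\,\varphi\Bigl(\frac{x-1}\varepsilon\Bigr),\qquad r_0(x)=-\sigma q_0(-x),\qquad \|q_0\|_{L^1}=H .
\end{equation}

\begin{prop}\label{blow}
Let $\sigma=\pm1$ and $H_0>1$. For every sufficiently small $\varepsilon>0$ there is $H\in(1,H_0)$ such that the datum \eqref{box} has a singular point with $t>0$.
\end{prop}

\begin{proof}
Put $\hat\varphi(k)=\int\varphi(y)e^{2iky}dy$. Since $q_0$ is supported in $x>0$ and $r_0$ in $x<0$, the matrices $g_j$ are triangular with unit diagonal. Their off-diagonal entries are $(g_2)_{12}=-He^{2ik}\hat\varphi(\varepsilon k)$ and $(g_1)_{21}=\sigma(g_2)_{12}$.

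Replace $k$ by $k+k_0$ and conjugate by a constant diagonal matrix. The existence of a nonzero null vector at $(-4tk_0,t)$ then becomes the same question for $\theta=2tk^2$ and the data
\begin{equation}\label{model}
\begin{gathered}
g_1=\begin{pmatrix}1&0\\-\lambda\alpha&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&-\alpha\\0&1\end{pmatrix},\\
M_0=\begin{pmatrix}1/a&-\alpha\\-\lambda\alpha/a&1\end{pmatrix}\ \ (\Im k>0),\qquad M_0=I\ \ (\Im k<0),
\end{gathered}
\end{equation}
where
\[
\alpha(k)=e^{2ik}\hat\varphi(\varepsilon(k+k_0)),\qquad a=1-\lambda\alpha^2,\qquad\lambda=\sigma H^2e^{4ik_0}.
\]

Regard $\lambda\in\C$, $k_0\in\R$ and $\varepsilon\in[0,1]$ as independent parameters, the value $\varepsilon=0$ included. We have $|\alpha|\le e^{-2\eta}$ for $\Im k\ge0$ and $|\alpha|\le e^{4\eta}$ for $\Im k\le0$. So the pointwise bounds \eqref{pt} hold, with $X=2$ and a suitable $\kappa$, uniformly for bounded $\lambda$. The construction of $\cA$ and the proof of Lemma \ref{fred} used only pointwise bounds. They therefore apply to \eqref{model}, with $\tilde M=I$. The operator $\cA$ is continuous in $(\lambda,k_0,\varepsilon)$ and holomorphic in $\lambda$, and at $\varepsilon=0$ it does not depend on $k_0$.

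For $\lambda=0$ there are no nonzero null vectors: apply (PL) first to $f^{(1)}e^{i\theta}$ and then to $f^{(2)}e^{-i\theta}$. So the singular values of $\lambda$ are isolated. By Appendix A, for $\varepsilon=0$ and some large $t$ there is a singular value $\lambda_1$ with $1<|\lambda_1|<H_0^2$.

Near $\lambda_1$, choose a continuous branch $k_0(\lambda)=\frac14\arg(\sigma\lambda)$. At $\varepsilon=0$, the local determinant at $(\lambda,k_0(\lambda),\varepsilon)$ has nonzero winding number on a small circle around $\lambda_1$. This remains true for small $\varepsilon>0$, so it vanishes at some $\lambda$ inside the circle. Take $H=|\lambda|^{1/2}$ and $x=-4tk_0(\lambda)$.
\end{proof}

Propositions \ref{glob} and \ref{blow}, combined with Theorem \ref{th1}(ii), give the threshold.

\begin{theorem}\label{th2}
Let $\sigma=1$ or $\sigma=-1$.
\begin{enumerate}[(i)]
\item If $q_0\in L^2(\R)$ and $\|q_0\|_{L^1}\le1$, then \eqref{nnls} has a unique strong solution for all $t\in\R$. If $q_0$ is in $H^s$ or in the Schwartz class, then so is $q(\cdot,t)$ for all $t$.
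\item For every $H_0>1$ there is a nonnegative $q_0\in C_c^\infty(\R)$ with $\|q_0\|_{L^1}<H_0$ whose solution blows up at a finite time $t_*>0$, in the sense that $\|q(\cdot,t)\|_{L^2}\to\infty$ as $t\uparrow t_*$.
\end{enumerate}
\end{theorem}

\begin{rem}
Lemma \ref{pos} extends by continuity to integrable potentials. Let $\|q_0\|_{L^1}<1$. Taking $fg_2=(1,0)$ and $fg_2=(0,1)$, we get $\Re a_1>0$ and $\Re a_2>0$ on $\R$, and hence in the respective half-planes. So the $a_j$ have no zeros and $|\arg a_1a_2|<\pi$. Together with Theorem \ref{th2}, this shows that Schwartz data with $\|q_0\|_{L^1}<1$ satisfy all hypotheses of \cite[Theorem 1]{RS19}, including the existence of the solution.
\end{rem}

\section{The behavior near blow-up points}

Let $f=hW$ be a nonzero null vector. Denote by $c(f)=(c_1,c_2)$ the coefficient of $1/k$ in $h$. Since $m=h\hat M$, \eqref{W} gives
\begin{equation}\label{c}
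km(k)=c(f)+O(\eta^{-1/2}),\qquad\eta\to\infty,
\end{equation}
uniformly for bounded $h$ and locally uniformly in the parameters. It also gives
\begin{equation}\label{lead}
m(k)=k^{-p}(c'+o(1))\quad\text{for some }p\ge1\text{ and }c'\ne0,
\end{equation}
with the same $p$ and $c'$ in both half-planes.

We call a singular point \emph{simple} if $c_1c_2\ne0$ for every nonzero null vector. The null vectors then form a one-dimensional space. The non-simple singular points are those where one of the Fredholm operators $h\mapsto(\cA h,c_j)$, $j=1,2$, is not injective. So they form a closed set in the variables $(x,t,u_0)$.

\subsection{Null vectors at neighboring points}

Definition \eqref{null} makes sense for complex $x$. We allow this in the next two lemmas, where \eqref{c} and \eqref{lead} are then taken as hypotheses.

\begin{lemma}\label{pair}
Let $f_n$ and $f$ be null vectors of $u_0$ at $(x_n,t_n)$ and $(x,t)$, where $0<\rho_n:=|x_n-x|+|t_n-t|^{1/2}\to0$. Assume that \eqref{c} holds uniformly in $n$ and that $c(f_n)\to c(f)=(c_1,c_2)$. Let $D_n(k)$ be the determinant with rows $f$ and $f_n$.
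\begin{enumerate}[(a)]
\item If $t_n=t$ for all $n$, then $c_1c_2=0$.
\item If $c_1c_2=0$, then $D_n(k)=o(\rho_n^2)$ for every $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\vartheta_n=k(x_n-x)+2k^2(t_n-t)$. Since $\det M_0=1$, for large $\eta$ we have
\begin{equation}\label{D}
D_n=m^{(1)}m_n^{(2)}e^{i\vartheta_n}-m^{(2)}m_n^{(1)}e^{-i\vartheta_n}.
\end{equation}
Put $k=s/\rho_n$ and $G_n(s)=k^2D_n(k)$. Then $\vartheta_n=\alpha_ns+2\beta_ns^2$, where $\beta_n$ is real and $|\alpha_n|+|\beta_n|^{1/2}=1$. The function $G_n$ is entire and of finite order, and it vanishes to second order at $s=0$.

By \eqref{c} and \eqref{D}, $|G_n|\le Ce^{|s|+4|\Re s\,\Im s|}$ for $|\Im s|\ge1$ and large $n$. The Phragm\'en--Lindel\"of principle for $G_ne^{-s^2}$ in the strip $|\Im s|\le1$ shows that the $G_n$ are locally bounded. Along a subsequence with $\alpha_n\to\alpha$ and $\beta_n\to\beta$, they therefore converge locally uniformly to
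\[
2ic_1c_2\sin(\alpha s+2\beta s^2).
\]
In case (a) we have $\beta=0$ and $|\alpha|=1$, so the double zero at $s=0$ forces $c_1c_2=0$. In case (b) we get $G_n(s)/s^2\to0$ locally uniformly, and it remains to set $s=\rho_nk$.
\end{proof}

\begin{lemma}\label{arc}
Let $x(t)$ be a Lipschitz function on an interval, and let $f_t$ be nonzero null vectors of $u_0$ at $(x(t),t)$. Assume that $f_t(k)$ is continuous in $(t,k)$, that $c(f_t)$ is continuous, that \eqref{c} holds locally uniformly in $t$, and that \eqref{lead} holds. Then $c_1(f_t)c_2(f_t)$ does not vanish identically.
\end{lemma}

\begin{proof}
Suppose that it does. Shrink the interval and choose a disc of values of $k$ on which one component of $f_t$ has no zeros. By Lemma \ref{pair}(b), the ratio of the two components has zero derivative in $t$. Hence two of the vectors, $f$ and $f'$, taken at different times, have identically zero determinant. As in \eqref{D}, in each half-plane of large $\eta$,
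\[
m^{(2)}m'^{(1)}=m^{(1)}m'^{(2)}e^{2i\vartheta},
\]
where $\vartheta$ is a polynomial of degree exactly $2$.

The left side is bounded in the half-plane, and the right side is $O(e^{-c|k|^2})$ in a sector of it. A bounded holomorphic function in a half-plane with such decay is zero. So both sides vanish. Since neither $m$ nor $m'$ is zero, one component of $m$ vanishes identically in each half-plane. By \eqref{lead}, it is the same component in both.

It follows that $fe^{i\theta}$ or $fe^{-i\theta}$ equals $mM_0^{-1}$ for large $\eta$. This entire function of finite order tends to zero as $\eta\to\infty$. By (PL), $f=0$, which is a contradiction.
\end{proof}

\begin{prop}\label{nowhere}
For every $u_0\in\cH$, the set $\Sigma$ is nowhere dense in $\R^2$. If $(x,t)$ is a simple singular point, then $x$ is isolated in $\Sigma_t$.
\end{prop}

\begin{proof}
Suppose that $\Sigma$ contains an open set. On a smaller rectangle, $\dim\ker\cA$ is minimal, so there is a continuous family of nonzero kernel elements. By Lemma \ref{pair}(a), $c_1c_2=0$ throughout the rectangle. This contradicts Lemma \ref{arc} on a vertical segment.

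If $x_n\to x$ with $x_n\in\Sigma_t\setminus\{x\}$, take a convergent subsequence of normalized kernel elements. By Lemma \ref{pair}(a), its limit has $c_1c_2=0$, so $(x,t)$ is not simple.
\end{proof}

\subsection{Generic initial values}

Let $q_0$ be a polynomial times $e^{-x^2}$, and let $u_0\in\cH_\sigma$ be the corresponding pair. Such data are dense in $\cH_\sigma$. The imaginary translates $u_0^y=u_0(\cdot+iy)$, $y\in\R$, also lie in $\cH_\sigma$. This is a special feature of the nonlocal reduction.

\begin{prop}\label{gen}
For each $t$, we have $u_0^y\in\cD_t$ for all but countably many $y$. For all but countably many $y$, every singular point of $u_0^y$ is simple.
\end{prop}

\begin{proof}
The data $v_{z,t}(x)=\sqrt t\,u_0(z+\sqrt t\,x)$ depend holomorphically on $(z,t)\in\C\times\{\Re t>0\}$, as elements of $\cH$. Identity \eqref{shift} extends to complex shifts by analytic continuation. Let $t>0$ and $z=x+iy$. By symmetries 1 and 2, there are bijections between the null vectors of $v_{z,t}$ at $(0,1)$, those of $u_0$ at $(z,t)$, and those of $u_0^y$ at $(x,t)$. These bijections change $m$ only by a rescaling of $k$.

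For fixed $t>0$, the point $(0,1)$ is regular for $v_{z,t}$ when $z$ is real and large, by Theorem \ref{th1}(i). By the analytic Fredholm theorem, it is singular only for a discrete set of $z\in\C$. This proves the first claim.

Let $Z_j$ be the set of $(z,t)$ for which the operator $(\cA,c_j)$ of $v_{z,t}$ at $(0,1)$ is not injective. This is an analytic set, and its slices at real $t$ are discrete. Suppose that a point of $Z_j$ with real $t$ is not isolated in $Z_j$. Then $Z_j$ contains a complex curve through this point, on which $t$ is not constant. Hence $Z_j$ contains an analytic arc $z=z(t)$ over a real interval. On a subinterval the kernel has constant dimension, so it has a continuous nonzero section. This contradicts Lemma \ref{arc}.

So $Z_1\cup Z_2$ has only countably many points with real $t$. It remains to exclude their values of $y=\Im z$.
\end{proof}

\subsection{The profile at a simple point}

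\begin{prop}\label{prof}
Let $(x_*,t_*)$ be a simple singular point of $u_0\in\cH$, and put $\gamma=c_2/c_1$. There is an open interval $O\ni x_*$ such that, for $t$ near $t_*$,
\begin{equation}\label{pole}
\Bigl\|q(\cdot,t)-\frac{\gamma_1(t)}{x-z(t)}\Bigr\|_{L^2(O)}+\Bigl\|r(\cdot,t)-\frac{\gamma_2(t)}{x-z(t)}\Bigr\|_{L^2(O)}\le C .
\end{equation}
Here $z(t)$ and $\gamma_j(t)$ are complex numbers, with $z(t)\to x_*$, $\gamma_1(t)\to\gamma$ and $\gamma_2(t)\to\gamma^{-1}$ as $t\to t_*$.
\end{prop}

\begin{proof}
\emph{Step 1: a scalar denominator.} Let $h_*=c/k+\cdots$ span $\ker\cA$ at $(x_*,t_*)$. Extend $\cA$ by the same formula to $\C^2\oplus H^2_-$, where it has index $2$. If $h$ is in the kernel of the extension, then the determinant with rows $h,h_*$ equals the one with rows $hW,h_*W$. It is entire and vanishes at infinity, so it is zero. Thus $h(\infty)$ is a multiple of $c$, and the kernel is spanned by $kh_*$ and $h_*$. The extension is therefore surjective.

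Near $(x_*,t_*)$, its kernel is spanned by the rows of a matrix $K=K_0+K_1/k+\cdots$ that depends holomorphically on $W$ and has the rows $kh_*,h_*$ at $(x_*,t_*)$. Put $\tau=\det K_0$. If $\tau=0$, a combination of the rows lies in $H^2_-$, and the point is singular. If $\tau\ne0$, then $T=K_0^{-1}KW$, and \eqref{rec} becomes
\begin{equation}\label{UB}
U=\hat U+\frac B\tau,\qquad \hat U=\tilde U+i[\sigma_3,N_1],\qquad B=i[\sigma_3,\adj(K_0)K_1].
\end{equation}
The term $\hat U$ is bounded in $L^2(O)$. At $(x_*,t_*)$ we have $\adj(K_0)K=vh_*$ with $v=(-c_2,c_1)^T$. Hence $B_{12}=-2ic_2^2$ and $B_{21}=-2ic_1^2$ at this point.

Choose $k_*$ on the circle and a column $e$ with $h_*(k_*)W(x_*,t_*,k_*)e=1$. Set $A=\adj(K_0)K(k_*)W(k_*)e$. Then $A=\tau T(k_*)e$ where $\tau\ne0$, and $A=v$ at $(x_*,t_*)$.

\emph{Step 2: regularity in $x$.} In case (A), $P$ is $\tilde T$ times a matrix independent of $x$. Therefore $w_x=-ik[\sigma_3,w]+[\tilde U,w]$. By \eqref{w}, $|kw^o|\le C(|\tilde M^o|+\eta e^{-\eta})$. Together with \eqref{Mo}, this shows that $w$ is bounded in $H^1(O)$ as a function of $x$ with values in $L^2\cap L^\infty(\Gamma')$, uniformly in $t$.

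The Neumann series for $\mu$ and the averaging of Section \ref{removal} give the same bound for $W$ on the circle. Hence $\tau$, $A$ and $B$ are bounded in $H^1(O)$. They are also continuous in $(x,t)$.

Singular points close to $(x_*,t_*)$ are simple. By Proposition \ref{nowhere}, the zeros of $\tau(\cdot,t)$ in $O$ are then isolated. Away from them, the $x$-equation for $A/\tau$ reads
\[
\tau A_x-\tau_xA=\tau(\hat U-ik_*\sigma_3)A+BA .
\]
Divide its first component by $A_1$, which is close to $-c_2\ne0$. This gives
\[
\tau_x=-B_{12}A_2/A_1+\omega\tau,
\]
with $\omega(\cdot,t)$ bounded in $L^2(O)$.

Now multiply $\tau$ and $B$ by $\exp(-\int_{x_*}^x\omega)=1+O(|x-x_*|^{1/2})$, which leaves \eqref{UB} unchanged. The new $\tau$ satisfies $\tau_x=-B_{12}A_2/A_1$, so it is bounded in $H^2(O)$. As $(x,t)\to(x_*,t_*)$,
\begin{equation}\label{res}
\tau\to0,\qquad\tau_x\to-2ic_1c_2\ne0,\qquad B_{12}/\tau_x\to\gamma,\qquad B_{21}/\tau_x\to\gamma^{-1}.
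\end{equation}

\emph{Step 3: the pole.} Take $O$ small. By \eqref{res}, for $t$ near $t_*$ the function $|\tau(\cdot,t)|$ attains its minimum at an interior point $x_0=x_0(t)$, and $x_0\to x_*$. At this point $\Re(\bar\tau\tau_x)=0$. So the number $z=x_0-\tau(x_0)/\tau_x(x_0)$ has real part $x_0$, and it tends to $x_*$. Write
\[
\tau(x)=\tau_x(x_0)(x-z)+E(x).
\]
Then $|E|\le C|x-x_0|^{3/2}$, and hence $|\tau|\ge c|x-z|\ge c|x-x_0|$ on $O$. It follows that
\[
\Bigl|\frac{B(x)}{\tau(x)}-\frac{B(x_0)}{\tau_x(x_0)(x-z)}\Bigr|\le C\frac{|B(x)-B(x_0)|}{|x-x_0|}+C\frac{|E(x)|}{|x-x_0|^2}.
\]
By Hardy's inequality, the $L^2(O)$ norm of the right side is at most $C(\|B_x\|_{L^2}+\|\tau_{xx}\|_{L^2})$. With \eqref{UB} and \eqref{res}, this proves \eqref{pole}.
\end{proof}

We can now describe the blow-up of a typical solution.

\begin{theorem}\label{th3}
Consider the problem \eqref{nnls} with $\sigma=\pm1$.
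\begin{enumerate}[(i)]
\item For every $q_0\in L^2(\R)$, the solution is defined on the open dense set $\R^2\setminus\Sigma$.
\item For every $t$, the set $\cD_t\cap\cH_\sigma$ is open and dense in $\cH_\sigma\cong L^2(\R)$. The map $S_t$ is a real-analytic diffeomorphism of this set onto $\cD_{-t}\cap\cH_\sigma$.
\item There is a dense $G_\delta$ set of $q_0\in L^2(\R)$ with the following properties. The times $t$ with $\Sigma_t\ne\emptyset$ form a closed set of measure zero. Every $\Sigma_t$ is finite. Near every point of $\Sigma$, the solution has the form \eqref{pole} with $r(x,t)=-\sigma\bar q(-x,t)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{nowhere}. Part (ii) follows from Theorem \ref{th1} and Proposition \ref{gen}, since $u_0^y\to u_0$ as $y\to0$.

For (iii), let $\mathcal G_n$ be the set of data in $\cH_\sigma$ for which all singular points with $|t|\le n$ are simple and the singular times in $[-n,n]$ have measure less than $1/n$. These points lie in a compact set locally uniformly in $u_0$, and non-simple points form a closed set. The compact set of singular times in $[-n,n]$ is upper semicontinuous in $u_0$, by Theorem \ref{th1}(iv). So $\mathcal G_n$ is open.

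By Proposition \ref{gen} and Fubini's theorem, $u_0^y\in\mathcal G_n$ for almost every $y$. So $\mathcal G_n$ is dense. On $\bigcap_n\mathcal G_n$, the assertions follow from Propositions \ref{nowhere} and \ref{prof}.
\end{proof}

\begin{rem}
The profile $(\gamma/(x-z),\gamma^{-1}/(x-z))$ is an exact stationary solution of \eqref{sys}. By \eqref{pole}, $\|q(\cdot,t)\|^2_{L^2(O)}\sim\pi|\gamma|^2/|\Im z(t)|$ as $t\to t_*$ through regular times. If $x_*=0$, the reduction forces $\sigma|\gamma|^2=1$. Thus for $\sigma=-1$, generic blow-up occurs only in pairs of points $\pm x_*\ne0$.
\end{rem}

\begin{rem}
For data outside the generic set, we do not claim that $\Sigma_t$ is finite or that the singular times have measure zero. For such data the statements proved here are Theorem \ref{th1} and Theorem \ref{th3}(i).
\end{rem}

\section*{Appendix A}
\renewcommand{\theequation}{A.\arabic{equation}}
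\setcounter{equation}{0}

Consider the data \eqref{model} with $\varepsilon=0$, that is,
\[
\alpha=e^{2ik},\qquad a=1-\lambda e^{4ik},\qquad\theta=2tk^2 .
\]
Let $\lambda_*\in(1,2)$, and let $\mathbb D$ be a small closed disc centered at $\lambda_*$. We show that for every large $t$ there is $\lambda\in\mathbb D$ for which a nonzero null vector exists. The argument uses the steepest descent method of \cite{DZ}. All estimates are uniform in $\lambda\in\mathbb D$, and all quantities are holomorphic in $\lambda$.

The rays $\arg k=\pm\pi/4,\pm3\pi/4$ cut the plane into four sectors. The zeros of $a$ are the points $k_1+\pi n/2$, $n\in\mathbb Z$, where $k_1=\frac i4\ln\lambda$. Only $k_1$ lies in the closed upper sector, and it lies in its interior. Let $G$ be equal to $g_2$, $M_0$, $g_1$ and $I$ in the right, upper, left and lower sectors respectively. The jumps of $G$ are triangular. Only one of them has a nontrivial diagonal, namely $g_1^{-1}M_0=\bigl(\begin{smallmatrix}1/a&-\alpha\\0&a\end{smallmatrix}\bigr)$ on $\arg k=3\pi/4$. This diagonal is removed by
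\[
\delta(k)=\exp\Bigl\{\frac1{2\pi i}\int_0^{\infty e^{3\pi i/4}}\frac{\ln a(s)}{s-k}\,ds\Bigr\}=k^{i\nu}e^{\chi(k)},\qquad\nu=\frac{\ln a(0)}{2\pi}.
\]
Here $\ln a$ is continuous along the ray and vanishes at infinity, and $-5\pi/4<\arg k<3\pi/4$. The function $\chi$ has a limit $\chi_0$ at $k=0$, and $e^{\pm\chi}$ grows at most polynomially. Since $e^{2\pi\nu}=1-\lambda\ne1$, we have $\nu\notin i\mathbb Z$.

Put $z=\sqrt{8t}\,k$ and $\Delta=(8t)^{-i\nu/2}e^{\chi_0}$, and define
\[
G_t(z)=G(k)e^{iz^2\sigma_3/4}\bigl(\delta(k)/\Delta\bigr)^{-\sigma_3},\qquad G_\infty(z)=G(0)e^{iz^2\sigma_3/4}z^{-i\nu\sigma_3},
\]
where $G(0)$ is the limit within the sector of $z$.

We use the parabolic cylinder model of Its \cite{I}, in the form given in \cite[Appendix A]{RS19}. Let $p_1,p_2\in\C$ and $\nu\notin i\mathbb Z$ satisfy $e^{-2\pi\nu}=1+p_1p_2$. The model provides entire matrices $\mathcal P_\pm(z)$ of determinant $1$ such that
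\[
\mathcal P_+=\mathcal P_-\begin{pmatrix}1+p_1p_2&p_2\\ p_1&1\end{pmatrix},\qquad
\mathcal P_\pm=\Bigl(I+\frac{\mathcal P_1}z+O(z^{-2})\Bigr)z^{i\nu\sigma_3}e^{-iz^2\sigma_3/4},
\]
with $(\mathcal P_1)_{12}(\mathcal P_1)_{21}=\nu$. The expansion holds for the two columns of $\mathcal P_+$ in closed subsectors of $\arg z\in(0,\frac{3\pi}2)$ and $(-\frac\pi2,\pi)$ respectively. For those of $\mathcal P_-$, the sectors are $(-\pi,\frac\pi2)$ and $(-\frac{3\pi}2,0)$. These facts rest only on the connection formulas and asymptotics of $D_{\pm i\nu}$, so they need no restriction on $\Im\nu$.

Take $p_1=-\lambda/(1-\lambda)$ and $p_2=-1$, so that the constant matrix is $G(0)$ in the upper sector. The columns of $\mathcal P_-G(0)$ are $\mathcal P_-^{(1)},\mathcal P_+^{(2)}$ in the right sector and $e^{2\pi\nu}\mathcal P_+^{(1)},\mathcal P_-^{(2)}$ in the left sector. Hence
\[
\mathcal P_-G_\infty=I+\mathcal P_1/z+O(z^{-2})
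\]
in all four closed sectors, and $(\mathcal P_1)_{12}\ne0$.

Let $P_t=\mathcal P_-$ for $|z|<1$ and $P_t=\mathcal P_-G_\infty G_t^{-1}$ for $|z|>1$. On the unit circle, the jump $(P_t)_-(P_t)_+^{-1}$ tends to $I$ uniformly as $t\to\infty$. On the rays outside this circle, the matrices $(G_t)_-^{-1}(G_t)_+$ are triangular with unit diagonal. Their off-diagonal entries are $O(e^{-|z|^2/4})$ uniformly in $t\ge1$, and they converge locally uniformly to those of $G_\infty$. So the jump of $P_t$ on the rays is $I+o(1)e^{-|z|^2/8}$.

The small norm theory now gives a matrix $E$, with $\det E=1$, such that $EP_t$ has no jumps. For $k$ near $k_1$ we have $E=I+E_1/z+O(z^{-2})$, with $E_1=o(1)$ as $t\to\infty$. The only possible singularity of $EP_t$ is a pole at $k=k_1$, which comes from $G^{-1}$. Near $k_1$, the matrix
\[
\Xi(k)=EP_tGe^{i\theta\sigma_3}=\Bigl(I+\frac{\mathcal P_1+E_1}{z}+O(z^{-2})\Bigr)\bigl(\delta(k)/\Delta\bigr)^{\sigma_3}
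\]
is holomorphic and has determinant $1$. Put $v=(\Xi_{22}(k_1),-\Xi_{12}(k_1))$ and
\[
f=\frac{vEP_t}{k-k_1},\qquad y=fGe^{i\theta\sigma_3}=\frac{v\,\Xi}{k-k_1}.
\]
The vector $f$ is nonzero and of finite order. For large $\eta$, the product $fM_0e^{i\theta\sigma_3}$ equals $y$ or $yJ_j$. By \eqref{J} and the averaging of Section \ref{removal}, it tends to zero as $\eta\to\infty$. So $f$ is a null vector as soon as it has no pole at $k_1$.

At $k_1$, the component $y^{(1)}$ has residue $1$. The component $y^{(2)}$ is holomorphic there, and
\[
y^{(2)}(k_1)=(\Xi_{22}\Xi_{12}'-\Xi_{12}\Xi_{22}')(k_1)=-\frac{\Delta^2}{\delta(k_1)^2}\,\frac{(\mathcal P_1)_{12}+o(1)}{\sqrt{8t}\,k_1^2}.
\]
In the upper sector,
\[
f=\Bigl(y^{(1)}e^{-i\theta}+\frac{\lambda\alpha}ay^{(2)}e^{i\theta},\ \ \alpha y^{(1)}e^{-i\theta}+\frac1ay^{(2)}e^{i\theta}\Bigr).
\]
Since $\lambda\alpha(k_1)^2=1$ and $a'(k_1)=-4i$, both residues vanish if and only if $y^{(2)}(k_1)e^{2i\theta(k_1)}=4i\alpha(k_1)$. This condition has the form
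\begin{equation}\label{quant}
e^{-it(\ln\lambda)^2/4}\;t^{-1/2-i\nu(\lambda)}\,\Theta(\lambda)\,(1+o(1))=1,
\end{equation}
where $\Theta$ is holomorphic, independent of $t$ and free of zeros in $\mathbb D$.

Taking logarithms, we see that \eqref{quant} holds if, for some integer $n$,
\[
(\ln\lambda)^2=\frac{8\pi n}t+O\Bigl(\frac{\ln t}t\Bigr),
\]
where the error term is a definite holomorphic function of $\lambda$ that does not depend on $n$. Let $n$ be the integer nearest to $t(\ln\lambda_*)^2/(8\pi)$. The function $(\ln\lambda)^2-(\ln\lambda_*)^2$ has a simple zero at $\lambda_*$. By Rouch\'e's theorem, the last equation has a solution $\lambda\in\mathbb D$ for all large $t$, as claimed.

\end{document}
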